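\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Rat{\mathbb{Q}}
\newcommand\Par{\mathcal{P}}
\newcommand\Ort{\mathcal{O}}
\newcommand\Ide{\mathcal{I}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Or{\mathrm{O}}
\newcommand\size{\mathrm{size}}
\newcommand\odd{\operatorname{odd}}
\newcommand\twedge{{\textstyle\bigwedge}}

\title{An Elementary Proof of the Equinumeration between
Generalized Oscillating Tableaux and Semistandard Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, without representation theory, of Okada's five
equinumerations between generalized oscillating tableaux and semistandard
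tableaux with at most $N$ rows. The main point is that it suffices to count
tableaux with exactly $N$ steps, and for these all the restrictions hold
automatically.
\end{abstract}

\section{Introduction}

Walks in a restricted part of Young's lattice are often counted by Young
tableaux with a bounded number of rows. Okada \cite[Theorem~5.3]{O} obtained
five results of this kind from the representation theory of the classical
groups. Our purpose is to prove all five using only linear algebra and the
basic properties of Schur functions.

Recall that an \emph{oscillating tableau} is a walk on partitions which starts
at $\emptyset$ and adds or deletes one cell at each step. Its shape is the
partition where it ends. Let $l(\lambda)$, $r(\lambda)$ and $c(\lambda)$ be the
numbers of rows, of odd rows and of odd columns of a partition $\lambda$.
The prototype of Okada's results is the following refinement of a conjecture
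of Burrill, proved by Krattenthaler and by Burrill, Courtiel, Fusy, Melczer
and Mishna.

\begin{theorem}
\label{thm:Burrill}
(\cite[Theorem~3]{K}, \cite[Theorem~1]{BCFMM})
There are as many $k$-step oscillating tableaux of shape $(m)$ that never
exceed $n$ rows as there are standard tableaux with $k$ cells, at most $2n$
rows and exactly $m$ odd columns.
\end{theorem}

Okada's results replace single cells by strips. A \emph{down-up step} deletes
a horizontal strip and then adds one. An \emph{up-down step} adds a vertical
strip and then deletes one. The \emph{size} of a step is the total number of
cells in its two strips. Here are the two symplectic results. The three
orthogonal ones are stated in Section~5.

\begin{theorem}
\label{thm:intro}
(Parts (1) and (2) of Theorem~\ref{thm:main})
Let $n,m,\alpha_1,\dots,\alpha_k$ be nonnegative integers. The following sets
have the same cardinality:
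\begin{enumerate}
\item[(a)]
The walks from $\emptyset$ to $(m)$ by down-up (resp.\ up-down) steps of sizes
$\alpha_1,\dots,\alpha_k$ in which no partition has more than $n$ rows.
\item[(b)]
The column-strict (resp.\ row-strict) tableaux of weight
$(\alpha_1,\dots,\alpha_k)$ with at most $2n$ rows and exactly $m$ odd columns.
\end{enumerate}
\end{theorem}

The proof in \cite{O} goes through Pieri rules, dual Pieri rules and
restriction multiplicities for the classical groups. These rest on the Weyl
character formula, the Newell--Littlewood and Littlewood formulas for
universal characters, and the modification rules of King and Koike--Terada.
Other methods are known for parts of the theorem. Krattenthaler
\cite[Theorem~4]{K} proved the down-up half of Theorem~\ref{thm:intro} with
growth diagrams. Lecomte \cite{L} proved the orthogonal results for the weight
$(1,\dots,1)$ with Proctor's insertion. Huh, Kim, Krattenthaler and Okada
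\cite{HKKO} obtained related results on marked up-down tableaux from the minor
summation formula, Pfaffian evaluations and nonintersecting paths.
We need none of these tools.

Our proof of Theorem~\ref{thm:intro} runs as follows. Put $N=2n$. On partitions
with at most $n$ rows, let $H_j$ and $E_j$ be the operators which perform a
down-up step and an up-down step of size $j$. Then $E_j=0$ for $j>N$, and the
series $\sum H_jt^j$ and $\sum E_j(-t)^j$ are inverse to each other. Moreover,
\[
\sum_j E_jt^j=\twedge^n(1+tZ+t^2)
\]
for a tridiagonal matrix $Z$ independent of $t$, so the $E_j$ commute.
Thus the ring of symmetric polynomials in $N$ variables acts by
$e_j\mapsto E_j$, $h_j\mapsto H_j$, and the theorem says that two linear forms
on this ring are equal.

The ring is spanned by the products $h_{\alpha_1}\cdots h_{\alpha_N}$. Hence
\emph{it is enough to prove the down-up statement for $k=N$.} In this case both
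bounds can be dropped. A column-strict tableau with entries $\le 2n$ has at
most $2n$ rows, and a walk needs $2n+1$ steps to reach $n+1$ rows and come back
to one row. What remains is a classical identity of Littlewood. The same
argument works in the orthogonal case.

Section~2 fixes notation and treats walks without bounds. In Section~3 we
invert the down-up operators, and in Section~4 we prove commutativity.
Section~5 contains the statement and the proof of all five equinumerations.

\section{Preliminaries}

\subsection{Partitions and steps}

Let $\Par$ be the set of partitions and let $\lambda'$ be the conjugate of
$\lambda$. For $n\ge0$ and $N\ge1$ put
\[
\Par_n=\{\lambda\in\Par: l(\lambda)\le n\},\qquad
\Ort_N=\{\lambda\in\Par:\lambda'_1+\lambda'_2\le N\}.
\]
We call $\lambda\in\Ort_N$ \emph{full} if $\lambda'_1+\lambda'_2=N$.

A horizontal (resp.\ vertical) strip is a skew diagram with no two cells in one
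column (resp.\ row). We write a step from $\mu$ to $\lambda$ as a triple
$(\mu,\xi,\lambda)$. In a down-up step $\mu/\xi$ and $\lambda/\xi$ are
horizontal strips, that is,
\begin{equation}
\label{eq:interlace}
\max(\mu_{i+1},\lambda_{i+1})\le\xi_i\le\min(\mu_i,\lambda_i)\qquad(i\ge1).
\end{equation}
In an up-down step $\xi/\mu$ and $\xi/\lambda$ are vertical strips. A step is
\emph{in} a set of partitions if $\mu$, $\xi$ and $\lambda$ all belong to it.

Let $\bar\lambda$ be $\lambda$ with its first column deleted. Let
$g_w(\bar\mu,\bar\lambda)$ be the sum of $t^{\size}$ over the up-down steps
$(\bar\mu,\eta,\bar\lambda)$ with $l(\eta)\le w$. It is a polynomial of degree
at most $2w$.

\begin{prop}
\label{prop:column}
Let $\mu,\lambda\in\Par$, $a=l(\mu)$, $b=l(\lambda)$ and $L=\max(a,b)$.
\begin{enumerate}
\item[(1)]
Under $\xi\mapsto(j,\eta)=(l(\xi),\bar\xi)$, the up-down steps
$(\mu,\xi,\lambda)$ correspond bijectively to the pairs of an integer $j\ge L$
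and an up-down step $(\bar\mu,\eta,\bar\lambda)$ with $l(\eta)\le\min(a,b)$.
This map lowers the size by $2j-a-b$.
\item[(2)]
For $j\ge L$, the sum of $t^{\size}$ over the up-down steps $(\mu,\xi,\lambda)$
with $l(\xi)=j$ is $t^{2(j-L)}G_{\mu,\lambda}$, where
$G_{\mu,\lambda}=t^{|a-b|}g_{\min(a,b)}(\bar\mu,\bar\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
The diagram $\xi/\mu$ is a vertical strip if and only if $j\ge a$,
$\eta_i-\bar\mu_i\in\{0,1\}$ for $i\le a$, and $\eta_i=0$ for $i>a$. It then has
$j-a+|\eta/\bar\mu|$ cells. The same holds for $\xi/\lambda$. This gives (1),
and (2) follows since $2L-a-b=|a-b|$.
\end{proof}

\subsection{Schur functions and strip operators}

A filling of a diagram by positive integers is \emph{column-strict} if it
increases weakly along rows and strictly down columns, and \emph{row-strict}
if its transpose is column-strict. It has \emph{weight}
$\alpha=(\alpha_1,\dots,\alpha_k)$ if its entries are $\alpha_1$ ones,
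$\alpha_2$ twos, and so on. Let $K_{\lambda,\alpha}$ count the column-strict
tableaux of shape $\lambda$ and weight $\alpha$, so that $K_{\lambda',\alpha}$
counts the row-strict ones. The Schur polynomial is
$s_\lambda(x_1,\dots,x_k)=\sum_\alpha K_{\lambda,\alpha}x^\alpha$.
We write $h_j=s_{(j)}$ and $e_j=s_{(1^j)}$, and $p_j$ for the power sums.

We use the following facts from \cite[Chapter~I, \S\S2, 3, 5]{M}.
\begin{enumerate}
\item[(S1)]
$(\sum h_jt^j)(\sum e_j(-t)^j)=1$. The ring automorphism
$\omega:p_j\mapsto(-1)^{j-1}p_j$ sends $s_\lambda$ to $s_{\lambda'}$.
\item[(S2)]
(Pieri) $h_js_\mu$ (resp.\ $e_js_\mu$) is the sum of the $s_\lambda$ for which
$\lambda/\mu$ is a horizontal (resp.\ vertical) strip with $j$ cells. Hence
$h_\alpha:=\prod_ih_{\alpha_i}=\sum_\lambda K_{\lambda,\alpha}s_\lambda$ and
$e_\alpha:=\prod_ie_{\alpha_i}=\sum_\lambda K_{\lambda',\alpha}s_\lambda$.
\item[(S3)]
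The $\Rat$-algebra $\Lambda_N$ of symmetric polynomials in $N$ variables is a
polynomial ring on $e_1,\dots,e_N$. In it $s_\lambda=0$ for $l(\lambda)>N$, and
the $s_\lambda=\det(h_{\lambda_i-i+j})_{1\le i,j\le N}$ with $l(\lambda)\le N$
form a basis. In particular, the products $h_{\beta_1}\cdots h_{\beta_N}$ with
$\beta_i\ge0$ span $\Lambda_N$.
\end{enumerate}

Let $\Ide$ be $\Par$, $\Par_n$ or $\Ort_N$, and let $\Rat\Ide$ be the vector
space with basis $\Ide$. We write $[\lambda]v$ for the coefficient of $\lambda$
in $v$, taken to be $0$ if $\lambda\notin\Ide$. Define power series with
coefficients in $\operatorname{End}(\Rat\Ide)$ by
\[
U(t)\mu=\sum_\lambda t^{|\lambda/\mu|}\lambda,\qquad
D(t)\mu=\sum_\lambda t^{|\mu/\lambda|}\lambda,
\]
where $\lambda\in\Ide$ arises from $\mu$ by adding, respectively deleting, a
horizontal strip. Define $U'(t)$ and $D'(t)$ in the same way with vertical
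strips. Then
\begin{equation}
\label{eq:inverse}
U(-t)^{-1}=U'(t),\qquad D(-t)^{-1}=D'(t).
\end{equation}
Indeed, for $\Ide=\Par$ the first identity follows from (S1) and (S2). It
passes to the other $\Ide$, because $[\lambda]U(-t)U'(t)\mu$ involves only
partitions contained in $\lambda$, and these lie in $\Ide$ if $\lambda$ does.
The second identity is the transpose of the first.

\subsection{Walks without bounds}

The next proposition is classical. Part (2) consists of Littlewood's identities
\cite[Chapter~I, \S5, Examples~7 and~8]{M}. We include the usual operator proof
for completeness (compare \cite{G}, \cite{F} and \cite{BBNV}).

\begin{prop}
\label{prop:free}
Let $x=(x_1,\dots,x_k)$ and $Q=\prod_{i<j}(1-x_ix_j)^{-1}$.
\begin{enumerate}
\item[(1)]
For $\Ide=\Par$ we have
$[\nu]\,U(x_k)D(x_k)\cdots U(x_1)D(x_1)\emptyset=Q\,s_\nu(x)$.
\item[(2)]
For $m\ge0$ we have
\[
\sum_{c(\lambda)=m}s_\lambda(x)=Q\,h_m(x),\qquad
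\sum_{r(\lambda)=m}s_\lambda(x)=\frac{Q\,e_m(x)}{\prod_i(1-x_i^2)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1)
Fix $\mu$ and $\lambda$. The diagrams $\zeta/\mu$ and $\zeta/\lambda$ are
horizontal strips exactly when $j=\zeta_1-\max(\mu_1,\lambda_1)$ is nonnegative
and each $\zeta_{i+1}$ lies in the $i$th interval \eqref{eq:interlace}. Let
$\xi_i$ be the reflection of $\zeta_{i+1}$ in the midpoint of that interval.
This matches the partitions $\zeta$ with the pairs of an integer $j\ge0$ and a
down-up step $(\mu,\xi,\lambda)$, and $|\zeta|+|\xi|=|\mu|+|\lambda|+j$.
Therefore $D(s)U(t)=(1-st)^{-1}U(t)D(s)$.
Put $F_k=U(x_k)\cdots U(x_1)\emptyset=\sum_\lambda s_\lambda(x)\lambda$.
Since $D(t)\emptyset=\emptyset$, we get
\[
D(t)F_k=\prod_{i=1}^k(1-tx_i)^{-1}\,F_k,
\]
and (1) follows by induction on $k$.

(2)
Let $\psi$ be the linear form with $\psi(\lambda)=1$ if $c(\lambda)=0$ and
$\psi(\lambda)=0$ otherwise. There is just one way to make all columns of
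$\lambda$ even by adding a horizontal strip, and just one by deleting a
horizontal strip. So $\psi(U(t)\lambda)=t^{c(\lambda)}=\psi(D(t)\lambda)$, and
\[
\sum_\lambda t^{c(\lambda)}s_\lambda(x)=\psi(U(t)F_k)=\psi(D(t)F_k)
=\psi(F_k)\prod_{i=1}^k(1-tx_i)^{-1}.
\]
Taking $t=x_{k+1}$ shows by induction that $\psi(F_k)=Q$. The coefficient of
$t^m$ is then the first identity. For the second, let $k\to\infty$ and apply
$\omega$. As $\log Q=\sum_{j\ge1}(p_j^2-p_{2j})/(2j)$, we have
$\omega Q=Q\prod_i(1-x_i^2)^{-1}$.
\end{proof}

\section{Down-up operators and their inverses}

In this section we introduce the operators that count the steps in Okada's
theorem and show that their inverses are polynomials. The orthogonal case
involves the following condition, which is condition (iii) of
\cite[Theorem~3.2~(2)]{O}.

\begin{definition}
\label{def:admissible}
A pair $\mu,\lambda\in\Ort_N$ is \emph{critical} if $\mu$ is full,
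$\lambda'_1=\mu'_1$ and $\lambda'_2=\mu'_2$. A down-up step $(\mu,\xi,\lambda)$
in $\Ort_N$ is \emph{admissible} if the pair $\mu,\lambda$ is not critical, or
if one of the following holds, where $a=l(\mu)$:
\begin{enumerate}
\item[(i)] $l(\xi)=a$ and $\xi_a\in\{\mu_a,\lambda_a\}$.
\item[(ii)] $l(\xi)<a$ and $\xi'_2<\mu'_2$.
\end{enumerate}
\end{definition}

Define $H^{\Sp}(t)$ on $\Rat\Par_n$ and $H^{\Or}(t)$ on $\Rat\Ort_N$ by
\[
H^{\Sp}(t)=U(t)D(t),\qquad
H^{\Or}(t)\mu=\frac1{1-t^2}
\sum_{(\mu,\xi,\lambda)\text{ admissible}}t^{\size}\,\lambda.
\]
In both cases put $E(t)=H(-t)^{-1}$, and let $H_j$ and $E_j$ be the
coefficients of $t^j$ in $H(t)$ and $E(t)$. Note that $H_0=E_0=1$.

\begin{theorem}
\label{thm:inverse}
\begin{enumerate}
\item[(1)]
We have $E^{\Sp}(t)=D'(t)U'(t)$. This is a polynomial in $t$ of degree at most
$2n$.
\item[(2)]
For $\mu,\lambda\in\Ort_N$ with $a=l(\mu)$ and $b=l(\lambda)$, we have
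\begin{equation}
\label{eq:EO}
[\lambda]E^{\Or}(t)\mu=t^{|a-b|}\,g_w(\bar\mu,\bar\lambda),\qquad
w=\min(a,b,N-a,N-b).
\end{equation}
In particular, $E^{\Or}(t)$ is a polynomial in $t$ of degree at most $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)
Use \eqref{eq:inverse} and the fact that a vertical strip within $n$ rows has
at most $n$ cells.

(2)
Let $W$ be the diagonal operator which fixes the full partitions and multiplies
the others by $1-t^2$. We claim that
\begin{equation}
\label{eq:UWD}
H^{\Or}(t)=U(t)W^{-1}D(t).
\end{equation}
After multiplication by $1-t^2$, this says that the down-up steps
$(\mu,\xi,\lambda)$ with given $\mu,\lambda\in\Ort_N$ satisfy
\[
\sum_{\text{inadmissible}}t^{\size}=t^2\sum_{\xi\text{ full}}t^{\size}.
\]
If $\xi$ is full, then $\mu$ and $\lambda$ have the same first two columns as
$\xi$. So both sums are empty unless the pair is critical. For a critical pair
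we have $a=b\ge1$, and by \eqref{eq:interlace} the part $\xi_a$ ranges over
$0\le\xi_a\le z:=\min(\mu_a,\lambda_a)$ independently of the other parts.
The definitions give the following table.
\[
\begin{array}{c|c|c}
\text{case} & \xi\text{ is full} & \text{the step is inadmissible}\\ \hline
\mu'_2=a\ \ (z\ge2) & 2\le\xi_a\le z & 1\le\xi_a\le z-1\\
\mu'_2<a\ \ (z=1) & \xi_a=1,\ \xi'_2=\mu'_2 & \xi_a=0,\ \xi'_2=\mu'_2
\end{array}
\]
In each case, lowering $\xi_a$ by one is a bijection from the first kind of
step to the second, and it raises the size by two. (This map is taken from the
proof of \cite[Theorem~3.2]{O}.) This proves \eqref{eq:UWD}.

Since $W$ is even in $t$, \eqref{eq:inverse} and \eqref{eq:UWD} give
$E^{\Or}(t)=D'(t)WU'(t)$. Thus $[\lambda]E^{\Or}(t)\mu$ is the sum of
$t^{\size}$ over the up-down steps $(\mu,\xi,\lambda)$ in $\Ort_N$, with an
extra factor $1-t^2$ when $\xi$ is not full. Encode $\xi$ by $(j,\eta)$ as in
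Proposition~\ref{prop:column}~(1), and fix $\eta$. Then $j$ runs from
$L=\max(a,b)$ to $J=N-l(\eta)$, and $\xi$ is full only for $j=J$. If $L\le J$,
the sum over $j$ telescopes:
\[
(1-t^2)\sum_{j=L}^{J-1}t^{2j-a-b}+t^{2J-a-b}=t^{|a-b|}.
\]
The conditions $l(\eta)\le\min(a,b)$ and $L\le J$ together say that
$l(\eta)\le w$, so we obtain \eqref{eq:EO}. The degree is at most
$|a-b|+2w\le|a-b|+\min(a,b)+N-\max(a,b)=N$.
\end{proof}

\section{Commutativity of the operators}

Call a series of operators $A(t)$ \emph{commutative} if $A(s)A(t)=A(t)A(s)$,
that is, if its coefficients commute with one another. The goal of this section
is the following.

\begin{theorem}
\label{thm:commute}
The polynomials $E^{\Sp}(t)$ and $E^{\Or}(t)$ are commutative.
\end{theorem}

Both cases come from one factorization of a tridiagonal matrix. The matrices
in question also underlie the three-term relations which are applied to Weyl's
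determinants in \cite[Section~4]{O}.

\begin{prop}
\label{prop:wedge}
Let $\gamma,\delta\in\Rat$ and $y=\gamma t+(1-\delta)t^2$. Give an up-down step
$(\mu,\xi,\lambda)$ in $\Par_n$ the weight $t^{\size}$, multiplied by $1+y$ if
$l(\xi)<n$, and by $\delta$ if $l(\xi)=n>l(\lambda)$. Define
$A_{\gamma,\delta}(t)$ on $\Rat\Par_n$ by letting
$[\lambda]A_{\gamma,\delta}(t)\mu$ be the total weight of the steps from $\mu$
to $\lambda$. Then $A_{\gamma,\delta}(t)$ is commutative.
\end{prop}

\begin{proof}
On a vector space $V$ with basis $v_0,v_1,\dots$, let $P$ be the coordinate
projection onto $v_0$, and put
\[
Sv_i=v_{i+1}\quad(i\ge0),\qquad
Rv_0=0,\quad Rv_1=\delta v_0,\quad Rv_i=v_{i-1}\quad(i\ge2).
\]
Since $RP=PS=0$ and $RS=1+(\delta-1)P$, we have
\begin{equation}
\label{eq:factor}
(1+tR)(1+yP)(1+tS)=1+tZ+t^2,\qquad Z=R+S+\gamma P.
\end{equation}
Identify $\Rat\Par_n$ with $\twedge^nV$ by
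$\lambda\mapsto v_{\lambda_1+n-1}\wedge v_{\lambda_2+n-2}\wedge\dots\wedge
v_{\lambda_n}$.
If some of these indices are raised by one, or some are lowered by one, they
remain weakly decreasing. The wedge then vanishes unless they are strictly
decreasing, and no signs occur. Hence $\twedge^n(1+tS)=U'(t)$, and
$\twedge^n(1+tR)$ is $D'(t)$ with an extra factor $\delta$ whenever the $n$th
row is emptied. Also $\twedge^n(1+yP)$ multiplies $\xi$ by $1+y$ if $l(\xi)<n$,
and fixes $\xi$ otherwise. As $\twedge^n$ respects composition,
\eqref{eq:factor} gives $A_{\gamma,\delta}(t)=\twedge^n(1+tZ+t^2)$. This is
commutative because $1+sZ+s^2$ commutes with $1+tZ+t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
We have $E^{\Sp}(t)=A_{0,1}(t)$, which settles the symplectic case.

For $\lambda\in\Ort_N$, let $\lambda^\sharp$ be Weyl's associate partition, in
which the length of the first column is changed to $N-l(\lambda)$. Since
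$\Ort_N$ is described by $l(\bar\lambda)\le l(\lambda)\le N-l(\bar\lambda)$,
this is an involution of $\Ort_N$. Formula \eqref{eq:EO} is invariant under
$(a,b)\mapsto(N-a,N-b)$, so $E^{\Or}(t)$ commutes with $\sharp$. For
$\varepsilon=\pm1$ it therefore induces an operator $E^\varepsilon(t)$ on
\[
M_\varepsilon=\Rat\Ort_N\big/
\operatorname{span}\{\lambda^\sharp-\varepsilon\lambda:\lambda\in\Ort_N\}.
\]
(For one-cell steps, this folding appears in \cite[Lemma~2.2]{L}.) The two
subspaces factored out are the eigenspaces of $\sharp$, so
$\Rat\Ort_N\cong M_+\oplus M_-$. It suffices to show that each
$E^\varepsilon(t)$ is commutative.

The space $M_\varepsilon$ has the basis $\Par_n$, where $n$ is determined by the
first two columns of the table
\[
\begin{array}{c|c||c|c|c}
N & \varepsilon & \gamma & \delta & f(t)\\ \hline
2n+1 & \pm1 & -\varepsilon & 1 & 1+\varepsilon t\\
2n & +1 & 0 & 2 & 1\\
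2n+2 & -1 & 0 & 1 & 1-t^2
\end{array}
\]
We show that $E^\varepsilon(t)=f(t)A_{\gamma,\delta}(t)$ in each row.
Let $\mu,\lambda\in\Par_n$ have lengths $a,b$, and put $L=\max(a,b)$.
Since $a,b\le N/2$, formula \eqref{eq:EO} gives
\[
[\lambda]E^{\Or}(t)\mu=G_{\mu,\lambda},\qquad
[\lambda^\sharp]E^{\Or}(t)\mu
=t^{N-a-b}g_{\min(a,b)}(\bar\mu,\bar\lambda)=t^{N-2L}G_{\mu,\lambda}.
\]
We have $\lambda^\sharp=\lambda$ exactly when $b=N/2$. Hence
\begin{equation}
\label{eq:fold}
[\lambda]E^\varepsilon(t)\mu=
\begin{cases}
(1+\varepsilon t^{N-2L})\,G_{\mu,\lambda}&\text{if $b<N/2$,}\\
G_{\mu,\lambda}&\text{if $b=N/2$.}
\end{cases}
\end{equation}
Now put $u=t^{2(n-L)}$, and let $\chi$ be $1$ if $b<n$ and $0$ if $b=n$.
Summing over $L\le l(\xi)\le n$ with Proposition~\ref{prop:column}~(2), we find
\[
[\lambda]A_{\gamma,\delta}(t)\mu
=\Big(\big(1+\gamma t+(1-\delta)t^2\big)\frac{1-u}{1-t^2}+\delta^\chi u\Big)
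G_{\mu,\lambda}.
\]
In the three rows of the table, $f(t)$ times the large parenthesis equals
$1+\varepsilon tu$, $1+\chi u$ and $1-t^2u$ respectively. These are the factors
in \eqref{eq:fold}, and Proposition~\ref{prop:wedge} finishes the proof.
\end{proof}

\section{Application to generalized oscillating tableaux}

We can now state and prove Okada's theorem in full.

\begin{definition}
A \emph{down-up tableau} (resp.\ \emph{up-down tableau}) of shape $\nu$ with
$k$ steps is a sequence of partitions
$\emptyset=\lambda^{(0)},\lambda^{(1)},\dots,\lambda^{(2k)}=\nu$ in which each
triple $(\lambda^{(2i-2)},\lambda^{(2i-1)},\lambda^{(2i)})$ is a down-up
(resp.\ up-down) step, called the $i$th step. It is \emph{in} $\Ide$ if all its
terms belong to $\Ide$.
\end{definition}

\begin{theorem}
\label{thm:main}
(\cite[Theorem~5.3]{O})
Let $n$, $m$ and the entries of $\alpha=(\alpha_1,\dots,\alpha_k)$ be
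nonnegative integers. In each of the following cases the numbers (a) and (b)
are equal. All tableaux in (a) have $k$ steps, and all tableaux in (b) have
weight $\alpha$.
\begin{enumerate}
\item[(1)]
\begin{enumerate}
\item[(a)]
The number of down-up tableaux in $\Par_n$ of shape $(m)$ whose $i$th step has
size $\alpha_i$ for all $i$.
\item[(b)]
The number of column-strict tableaux with at most $2n$ rows and exactly $m$ odd
columns.
\end{enumerate}
\item[(2)]
\begin{enumerate}
\item[(a)]
The number of up-down tableaux in $\Par_n$ of shape $(m)$ whose $i$th step has
size $\alpha_i$ for all $i$.
\item[(b)]
The number of row-strict tableaux with at most $2n$ rows and exactly $m$ odd
columns.
\end{enumerate}
\item[(3)]
For $N\ge1$:
\begin{enumerate}
\item[(a)]
The number of down-up tableaux in $\Ort_N$ of shape $(1^m)$ whose $i$th step is
admissible and has size in $\{\alpha_i,\alpha_i-2,\alpha_i-4,\dots\}$ for all
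$i$.
\item[(b)]
The number of column-strict tableaux with at most $N$ rows and exactly $m$ odd
rows.
\end{enumerate}
\item[(4)]
For $m\le n$ and $N=2n+1$:
\begin{enumerate}
\item[(a)]
The number of up-down tableaux in $\Par_n$ of shape $(1^m)$ such that, for all
$i$, the $i$th step $(\mu,\xi,\lambda)$ either has size $\alpha_i$ and
$l(\xi)=\max(l(\mu),l(\lambda))$, or has size $\alpha_i-1$ and $l(\xi)=n$.
\item[(b)]
The number of row-strict tableaux with at most $N$ rows and with $m$ or $N-m$
odd rows.
\end{enumerate}
\item[(5)]
For $m\le n$ and $N=2n$:
\begin{enumerate}
\item[(a)]
The sum of $2^{d(T)}$ over the up-down tableaux $T$ in $\Par_n$ of shape $(1^m)$
such that, for all $i$, the $i$th step $(\mu,\xi,\lambda)$ has size $\alpha_i$
and $l(\xi)\in\{n,l(\mu),l(\lambda)\}$. Here $d(T)$ counts the steps with
$l(\mu)=n>l(\lambda)$.
\item[(b)]
The number of row-strict tableaux with at most $N$ rows and with $m$ or $N-m$
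odd rows.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The ranges $N\ge1$ and $m\le n$ are implicit in \cite{O}. For $N=0$,
admissibility refers to a row that does not exist. In (4) and (5), if
$n<m\le N$ and $\alpha=(m)$, then (a) is $0$ and (b) is $1$; if $m>N$, both are
always $0$. We take the strips of an up-down tableau to be vertical, as in
\cite[Theorems~1.2 and~4.1]{O}; the word ``horizontal'' in Definition~5.2~(2)
of the arXiv version is a misprint. In (4), our first alternative merges
conditions (iv-1) and (iv-2) of \cite[Theorem~4.1~(2)]{O}, and our second is
(iv-3). They are imposed there only if $l(\mu)<n$, but both length conditions
are automatic if $l(\mu)=n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the following two settings together, with $N=2n$ in the first.
\[
\begin{array}{c|c|c|c|c}
 & \Ide & H(t),\ E(t) & \nu & \odd(\lambda)\\ \hline
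\text{symplectic} & \Par_n & H^{\Sp}(t),\ E^{\Sp}(t) & (m) & c(\lambda)\\
\text{orthogonal} & \Ort_N & H^{\Or}(t),\ E^{\Or}(t) & (1^m) & r(\lambda)
\end{array}
\]
By Theorem~\ref{thm:commute} and (S3), there is an algebra homomorphism
$\rho:\Lambda_N\to\operatorname{End}(\Rat\Ide)$ with $\rho(e_j)=E_j$ for
$j\le N$. By Theorem~\ref{thm:inverse} this also holds for $j>N$, both sides
being zero. Since $H(t)=E(-t)^{-1}$, (S1) gives $\rho(h_j)=H_j$ for all $j$.
Define two linear forms on $\Lambda_N$ by
\[
\phi(f)=[\nu]\,\rho(f)\emptyset,\qquad
\theta(s_\lambda)=
\begin{cases}1&\text{if $\odd(\lambda)=m$,}\\0&\text{otherwise}\end{cases}
\quad(l(\lambda)\le N).
\]

We claim that $\phi=\theta$. By (S3), it is enough to compare their values on
the $h_\beta$ with $\beta=(\beta_1,\dots,\beta_N)$. Multiplying by $x^\beta$,
summing over $\beta$ and using (S2), we see that the claim amounts to
\begin{equation}
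\label{eq:Nsteps}
[\nu]\,H(x_N)\cdots H(x_1)\emptyset
=\sum_{\odd(\lambda)=m}s_\lambda(x_1,\dots,x_N).
\end{equation}
Consider any down-up tableau in $\Par$ of shape $\nu$ with $N$ steps, and let
$\mu=\lambda^{(2i)}$. A down-up step changes the length of each column by at
most one. Counting from the start, we get $\mu'_1\le i$. Counting from the end,
we get the following.
\begin{itemize}
\item
If $\nu=(m)$ and $N=2n$, then $\mu'_1\le N-i+1$. So $2\mu'_1\le2n+1$, and
$\mu\in\Par_n$.
\item
If $\nu=(1^m)$, then $\mu'_2\le N-i$. So $\mu\in\Ort_N$, and $\mu$ can be full
only if $\mu'_1=i$. Thus, if $\lambda^{(2i-2)}$ and $\lambda^{(2i)}$ are both
full, their first columns differ. No such pair is critical, and every step is
admissible.
\end{itemize}
The terms $\lambda^{(2i-1)}\subset\lambda^{(2i)}$ lie in $\Ide$ as well. So the
restrictions exclude no tableau, and by Proposition~\ref{prop:free}~(1) the left
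side of \eqref{eq:Nsteps} is $Q\,h_m(x)$ in the symplectic setting and
$Q\,e_m(x)/\prod_i(1-x_i^2)$ in the orthogonal one. Now \eqref{eq:Nsteps} is
Proposition~\ref{prop:free}~(2), and the claim is proved.

Applying $\phi=\theta$ to $h_\alpha$ and $e_\alpha$, for arbitrary $k$ and $m$,
we obtain
\begin{align}
\label{eq:H}
[\nu]\,H_{\alpha_k}\cdots H_{\alpha_1}\emptyset
&=\sum_{l(\lambda)\le N,\ \odd(\lambda)=m}K_{\lambda,\alpha},\\
\label{eq:E}
[\nu]\,E_{\alpha_k}\cdots E_{\alpha_1}\emptyset
&=\sum_{l(\lambda)\le N,\ \odd(\lambda)=m}K_{\lambda',\alpha}.
\end{align}
By the definition of $H(t)$, the two cases of \eqref{eq:H} are (1) and (3).
By Theorem~\ref{thm:inverse}~(1), the symplectic case of \eqref{eq:E} is (2).

It remains to read off (4) and (5) from the orthogonal case of \eqref{eq:E}.
If $N=0$ in (5), both numbers are $1$ when all $\alpha_i$ vanish and $0$
otherwise. So let $N\ge1$ and pass to the quotient $M_+=\Rat\Par_n$. The
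partitions sent to $(1^m)$ are $(1^m)$ and $(1^{N-m})$, which coincide if
$2m=N$. Hence \eqref{eq:E} shows that the number (b) equals
\[
[(1^m)]\,E^+_{\alpha_k}\cdots E^+_{\alpha_1}\emptyset.
\]
We interpret the entries \eqref{eq:fold} of $E^+(t)$ by
Proposition~\ref{prop:column}~(2), with $L=\max(l(\mu),l(\lambda))$.

For $N=2n+1$ the entry is $G_{\mu,\lambda}+t\cdot t^{2(n-L)}G_{\mu,\lambda}$.
Its coefficient of $t^{\alpha_i}$ counts the steps of size $\alpha_i$ with
$l(\xi)=L$ and the steps of size $\alpha_i-1$ with $l(\xi)=n$. This proves (4).

For $N=2n$ and $L<n$ the entry is $G_{\mu,\lambda}+t^{2(n-L)}G_{\mu,\lambda}$,
which counts once each step with $l(\xi)\in\{L,n\}$. For $N=2n$ and $L=n$, it
counts each step with $l(\xi)=n$ twice if $l(\lambda)<n$, and once otherwise.
Since always $l(\xi)\ge L$, the condition $l(\xi)\in\{L,n\}$ is the same as
$l(\xi)\in\{n,l(\mu),l(\lambda)\}$. This proves (5).
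\end{proof}

The weight $\alpha=(1,\dots,1)$ gives Theorem~\ref{thm:Burrill} and its
orthogonal variants \cite[Corollary~5.5]{O}.

\begin{remark}
The following interpretation was not used above. By the Pieri rules of Sundaram
\cite{S} and Okada \cite{O}, the operator $H_j$ describes the tensor product
with the $j$th symmetric power of the vector representation. The identity
$\phi=\theta$ then becomes the restriction formula \cite[Theorem~5.4]{O}.
For $m=0$, the disappearance of the restrictions at $k=N$ reflects a classical
fact of invariant theory \cite{W}: the scalar products of $N$ vectors in an
$N$-dimensional orthogonal or symplectic space satisfy no relations other than
symmetry or skew-symmetry.
\end{remark}

\end{document}
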